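# Blow-up solutions and non-singular solutions of the complex Korteweg–de Vries equation with general localized data

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complex Korteweg–de Vries equation on the line is studied for smooth, exponentially decaying data of any size. To each speed $c$ we attach a real number $\Omega(c)$ computed from the transmission coefficient. The solution blows up in both time directions unless $\Omega$ vanishes at every admissible speed. Non-real eigenvalues contribute to $\Omega$, and so does the radiation. For non-degenerate data we determine exactly the rays along which blow-up points escape to infinity. This gives a necessary and sufficient condition for the solution to be non-singular outside a bounded set. The examples include the complex 2-soliton, its double-pole limit, and blow-up without eigenvalues.

## 1 Introduction

When $u$ takes complex values, the equation
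$$u_t+6uu_x+u_{xxx}=0\tag{1.1}$$
is called the complex Korteweg–de Vries (cKdV) equation. Its smooth solutions can blow up in finite time. Birnir [1] gave an early example, and periodic blow-up was studied in [2, 3]. On the line, Bona and Weissler [4] obtained blow-up by shifting a 2-soliton into the complex $x$-plane (see [5] for the modified equation), and Li [6] used a Darboux transformation.

Sun, Yuan and Zhang [7] showed that the blow-up points of a complex 1-soliton lie evenly on a straight line. They also treated a double-pole solution with imaginary wave number, and built non-singular solutions by a Miura transformation; further non-singular multi-solitons appear in [8]. The general complex 2-soliton and its double-pole limit were left open in [7]. Inverse scattering has been formulated for decaying complex data [9], but to our knowledge the published blow-up results on the line concern explicit solutions only.

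Here we treat general data. Let $1/a(k)$ be the transmission coefficient of $-\partial_x^2-u_0$, and put $w(k)=a(k)a(-k)$. For real data the eigenvalues are real and $w\ge1$. For complex data we find two sources of blow-up:

- a non-real eigenvalue $-\kappa^2$, which acts along the ray of speed $4\operatorname{Re}\kappa^3/\operatorname{Re}\kappa$;
- a point $k>0$ where $w$ crosses the negative axis, which acts along the ray of speed $-12k^2$.

Theorem 1 shows that these force blow-up unless the contributions with equal speed cancel exactly. Theorem 2 shows that non-degenerate data have no other rays of blow-up points.

We use the steepest descent method of Deift and Zhou [10], with the treatment of KdV poles found in [11]. Complex exponents with $|\arg w|<\pi$ were handled for the nonlocal Schrödinger equation in [12]. Extracting a pole from the local model at the borderline exponent is an idea from the Painlevé II analysis in [13]. Winding numbers were used to detect blow-up for the complex Burgers equation in [14], and Lemma 4 is a weighted, quantitative form of the usual vanishing lemma [15].

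Section 2 derives the blow-up criterion. Section 3 finds the regions where the solution is non-singular and gives examples. Two auxiliary calculations are placed in the appendices.

## 2 Blow-up solutions

### 2.1 Scattering data of the cKdV equation

Let $\mathcal E$ be the set of complex Schwartz functions $u_0$ with $e^{\delta|x|}u_0\in L^1$ for some $\delta>0$. The contraction argument of [16] and the weighted estimates of [17] apply to complex data. They give a unique maximal Schwartz solution on an interval $(-T_-,T_+)$, and $\|u(t)\|_{L^2}\to\infty$ at a finite endpoint.

We write $\tilde f(k)=f(-k)$ and $\theta=2ikx+8ik^3t$, and $\sigma_1,\sigma_3$ are Pauli matrices. The Lax pair is
$$\psi_{xx}+u\psi=-k^2\psi,\qquad \psi_t=u_x\psi+(4k^2-2u)\psi_x.\tag{2.1}$$
Let $\psi_\pm$ be its solutions which at $t=0$ satisfy $\psi_\pm\sim e^{\pm ikx}$ as $x\to\pm\infty$. At $t=0$ they are analytic in a half-plane $\operatorname{Im}k>-h$, with $h>0$.

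Since (2.1) is polynomial in $k^2$, this analyticity and all linear relations among $\psi_\pm,\tilde\psi_\pm$ persist while $u$ exists. For $\operatorname{Im}k\ge0$, the functions $\psi_\pm e^{\mp\theta/2}$ are the normalized Jost functions of $u(\cdot,t)$. They tend to 1 as $k\to\infty$, with bounded $x$-derivatives.

The Wronskian of $\psi_-$ and $\psi_+$ is $2ika(k)$, and for $|\operatorname{Im}k|<h$,
$$\psi_-=a\tilde\psi_++b\psi_+,\qquad \psi_+=a\tilde\psi_--\tilde b\psi_-,\qquad a\tilde a-b\tilde b=1.\tag{2.2}$$
Here $ka$ and $kb$ are analytic, and $a\to1$, $b\to0$ at infinity. Put $r=b/a$ and $w=a\tilde a$, so that $r\tilde r=1-1/w$.

The function $a$ has finitely many zeros $k_j=i\kappa_j$ $(j\ge1)$ in the upper half-plane, of orders $n_j$. The eigenvalues are $-\kappa_j^2$. Near $k_j$ there is an analytic function $\beta_j\ne0$, independent of $x,t$, such that
$$(\psi_--\beta_j\psi_+)/a\quad\text{is analytic at }k_j.\tag{2.3}$$
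With the speed $c_j=4\operatorname{Re}\kappa_j^3/\operatorname{Re}\kappa_j$ we have
$$\theta(k_j)=-2\kappa_j(x-c_jt)+16it\,|\kappa_j|^2\operatorname{Im}\kappa_j.\tag{2.4}$$

For $c<0$ put $k_*=\sqrt{-c/12}$. A speed $c$ is *admissible* in each of the following cases:

- $c>0$;
- $c=0$, and $r$ is analytic at $0$ with $r(0)\in[-1,1]$;
- $c<0$, $w(k_*)\ne0$, and $w$ is not negative on a whole interval around $k_*$.

If $ka(k)$ has no real zero, every speed is admissible. Indeed, (2.2) then gives $r(0)=-1$. Moreover, if $w$ is real on an interval, it is real and nonzero on $(0,\infty)$, hence positive.

Set $\iota(c)=1$ if $c<0$, $w(k_*)<0$, and $\operatorname{Im}w$ changes from negative to positive as $k$ increases through $k_*$. Set $\iota(c)=-1$ for the opposite crossing, and $\iota(c)=0$ otherwise. Define
$$\boxed{\ \Omega(c)=\sum_{j:\,c_j=c}n_j|\kappa_j|^2\operatorname{Im}\kappa_j-\iota(c)\,k_*^3\ }\tag{2.5}$$
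where the last term is absent for $c\ge0$.

### 2.2 A Riemann–Hilbert problem along a ray

Fix an admissible $c$. We allow complex $x$ and work in
$$\mathcal U=\{t\ge t_0,\ |\operatorname{Re}x-ct|\le\ell_0(t),\ |\operatorname{Im}x|\le\eta\log t\}.$$
Here $\ell_0=\varepsilon_0t$ if $c\ne0$, and $\ell_0=2t^{1/4}$ if $c=0$. The contour is fixed first. Then $\varepsilon_0,\eta$ are taken small and $t_0$ large.

**The contour.** Take $h'\in(0,h)$ small, so that $a$ has no zero with $0<\operatorname{Im}k\le h'$. Let $\mathcal C$ run from left to right along $\operatorname{Im}k=h'$, with the following V-shaped dips to the real axis:

- none if $c>0$;
- one to $0$, with sides inclined at $\pi/6$, if $c=0$;
- two, to $\pm k_*$, with sides inclined at $\pi/4$, if $c<0$.

For $c<0$, let $\mathcal C_{in}$ be the part between $-k_*$ and $k_*$. For $c\ge0$, it is empty. Let $\mathcal C_{out}$ be the rest. On $x=ct$,
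$$\operatorname{Re}\theta(s+iy)=-2yt(c+12s^2-4y^2).$$
Away from the tips, this is negative on $\mathcal C_{out}$ and positive on $\mathcal C_{in}$.

**The jumps.** Put
$$B(k)=\prod_{c_j>c}\Big(\frac{k-k_j}{k+k_j}\Big)^{n_j}.$$
Let $\Delta=B$ if $c\ge0$. If $c<0$, let
$$\Delta=B\,\Big(\frac{k-k_*}{k+k_*}\Big)^{n}\exp\frac1{2\pi i}\int_{\mathcal C_{in}}\log a(s)\Big(\frac1{s-k}-\frac1{s+k}\Big)ds,\tag{2.6}$$
with a continuous logarithm and an integer $n$ chosen below. Then $\Delta\tilde\Delta=1$ and $\Delta(\infty)=1$, and $\Delta_+=a\Delta_-$ on $\mathcal C_{in}$.

For real $x$ and $0<t<T_+$, define the row vector
$$\Psi=\begin{cases}(\psi_-/a,\ \psi_+)&\text{above }\mathcal C,\\(\tilde\psi_+,\ \psi_+)&\text{between }\mathcal C_{out}\text{ and }-\mathcal C_{out},\\(\psi_-,\ \tilde\psi_-)&\text{between }\mathcal C_{in}\text{ and }-\mathcal C_{in},\end{cases}$$
and extend it by $\Psi(-k)=\Psi(k)\sigma_1$. Put
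$$M=\Psi\,(e^{\theta/2}\Delta)^{\sigma_3},\qquad N=\Psi_x\,(e^{\theta/2}\Delta)^{\sigma_3}.$$
The matrix with rows $M,N$ has determinant $2ik$. At infinity $M=O(1)$ and $N=O(k)$. Between the outer contours this follows from (2.2), because $e^\theta$ is bounded for $0\le\operatorname{Im}k\le h'$ when $t>0$.

By (2.2), both rows have the jumps
$$\begin{pmatrix}1&0\\ r\Delta^2e^\theta&1\end{pmatrix}\text{ on }\mathcal C_{out},\qquad\begin{pmatrix}1&-\tilde be^{-\theta}/(\Delta_+\Delta_-)\\0&1\end{pmatrix}\text{ on }\mathcal C_{in}.\tag{2.7}$$
Away from the tips, these are exponentially close to $I$ throughout $\mathcal U$. Each substitution below has determinant 1. It is applied to both rows and mirrored under $k\to-k$.

**The poles.** Put $p_j=\beta_j\Delta^2e^\theta/a$. By (2.3), the pair $(M_1-p_jM_2,\ M_2)$ is analytic at $k_j$ if $c_j\le c$. The pair $(M_1,\ M_2-M_1/p_j)$ is analytic there if $c_j>c$.

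When $c_j\ne c$, replace $M$ by this pair inside a small circle around $k_j$. By (2.4), the new jump is exponentially close to $I$. The points $k_j$ with $c_j=c$ remain poles, and we call them *active*.

**The tip for $c=0$.** We use the following known fact [18, 19]. For $\varrho\in[-1,1]$, consider the jump $\left(\begin{smallmatrix}1&0\\\varrho e^{8iz^3}&1\end{smallmatrix}\right)$ on the wedge $\arg z\in\{\pi/6,5\pi/6\}$, together with its mirror image. This problem has a unique bounded solution $P_0=I+O(1/z)$. It is the Painlevé II problem at the origin for the Ablowitz–Segur and Hastings–McLeod solutions, which have no real poles.

Take $\varrho=r(0)$ and replace $M$ by $MP_0(t^{1/3}k)^{-1}$ in a fixed small disc around $0$. Since $B(0)^2=1$, the jumps on and inside its boundary become $I+O((1+|x|)t^{-1/3})$.

**The tips for $c<0$.** Put
$$\mu(k)=n+\frac{\log a(k)+\log a(-k)}{2\pi i},$$
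with the logarithms continued from the two ends of $\mathcal C_{in}$. Thus $e^{2\pi i\mu}=w$. Choose $n$ so that $-\frac12\le\operatorname{Re}\mu(k_*)<\frac12$.

Appendix A gives a substitution in a fixed disc around $k_*$ that removes all jumps inside it and leaves the jump $I+O(\varepsilon_0)+o(1)$ on its boundary. It creates one more active point, $k_0=\sqrt{-x/12t}$, with $n_0=1$. There $M_2$ and $M_1-p_0M_2$ are analytic, where $p_0$ has at most a simple pole, with residue
$$q=q_1(k_0)\,e^{-16ik_0^3t}\,t^{-\mu(k_0)-1/2}.\tag{2.8}$$
The function $q_1$ is analytic near $k_*$. If $w(k_*)<0$, then $q_1(k_*)\ne0$. Otherwise $q=o(1)$ throughout $\mathcal U$.

We have reached a fixed contour $\Sigma$ and a jump matrix $V$ with $\det V=1$. The matrix $V$ depends only on the initial scattering data and on $(x,t)\in\mathcal U$, and it is analytic in $x$. The norm $\|V-I\|_{L^1\cap L^\infty}$ is as small as we wish. The rows $M,N$ solve the following problem.

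**(R)** The row is analytic off $\Sigma$, the active points and their negatives. It has locally $L^2$ boundary values with $M_+=M_-V$, and $M(-k)=M(k)\sigma_1$. At each active $k_j$, both $M_2$ and $M_1-p_jM_2$ are analytic.

A *null solution* is a nonzero solution of (R) that is $O(1/k)$ at infinity.

**Lemma 1.** *If $(x,t)\in\mathcal U$, $x$ is real and $t<T_+$, there is no null solution.*

*Proof.* Let $\hat M=O(1/k)$ solve (R). The determinants of the pairs of rows $(\hat M,M)$ and $(\hat M,N)$ have no jumps or poles. They are bounded and odd, so they vanish. Since $M,N$ are independent for $k\ne0$, we get $\hat M=0$. ∎

### 2.3 Reduction to a finite determinant

The Neumann series gives a unique matrix $E=I+O(1/k)$ with $E_+=E_-V$ on $\Sigma$ and no poles. It is continuous in $(x,t)$ and analytic in $x$. Also $\det E=1$, $\tilde E=\sigma_1E\sigma_1$, and $E$ is uniformly close to $I$ near the active points.

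Given a function $y$ analytic near the active points, put
$$X(k)=\sum_{j\text{ active}}\operatorname*{Res}_{s=k_j}\frac{p_j(s)y(s)\,(1,0)E(s)^{-1}}{k-s},\qquad \hat M=(X+\tilde X\sigma_1)E.\tag{2.9}$$
Then $\hat M$ has the required jumps, symmetry and decay, and $\hat M-(p_jy,0)$ is analytic at $k_j$. Hence it solves (R) exactly when $\hat M_2-y=O((k-k_j)^{n_j})$ at every active point. (If $q=0$, this condition at $k_0$ merely defines $y(k_0)$.)

Conversely, every null solution has the form (2.9) with $y=\hat M_2$. Indeed, $\hat ME^{-1}$ is rational and vanishes at infinity, so it is the sum of its principal parts.

From (2.9), $\hat M_2(k)=-\sum_j\operatorname{Res}_{s=k_j}p_j(s)y(s)G(k,s)$, where
$$G(k,s)=\frac{(E(s)^{-1}\sigma_1E(k))_{12}}{k+s}-\frac{(E(s)^{-1}E(k))_{12}}{k-s}.$$
For $k,s$ near the active points, $G$ is analytic and close to $1/(k+s)$.

Let $\mathcal G$ be the matrix of Taylor coefficients of $G$ at $(k_i,k_j)$, of orders less than $n_i$ and $n_j$. Let $\mathcal Q$ be block diagonal, with blocks $\mathcal Q_j=(p_{j,-l-l'-1})_{0\le l,l'<n_j}$ formed from the Laurent coefficients of $p_j$. The condition on the Taylor coefficients of $y$ is $(I+\mathcal G\mathcal Q)y=0$. This proves:

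**Lemma 2.** *A null solution exists if and only if $D(x,t):=\det(I+\mathcal G\mathcal Q)=0$.*

We record three properties of this determinant.

**(a)** We have $\mathcal Q_0=q$. For $j\ge1$, the block $\mathcal Q_j$ is $e^{\theta(k_j)}$ times an anti-triangular matrix that is polynomial in $x,t$ and has constant nonzero determinant. Thus $\mathcal Q_j^{\pm1}$ is $e^{\pm\theta(k_j)}$ times a polynomial, and $\det\mathcal Q_j=\text{const}\cdot e^{n_j\theta(k_j)}$.

**(b)** The matrix $\mathcal G$ is close to the constant confluent Cauchy matrix of $1/(k+s)$, with $k_0$ replaced by $k_*$. For any set $S$ of blocks, the principal minor of that matrix is
$$d_S=\pm\frac{\prod_{i<j}(k_i-k_j)^{2n_in_j}}{\prod_{i,j}(k_i+k_j)^{n_in_j}}\ne0,\qquad i,j\in S,$$
with $d_\emptyset=1$.

**(c)** Call a block *small* if $\|\mathcal Q_j\|=o(1)$, and *large* if $\|\mathcal Q_j^{-1}\|=o(1)$. Suppose every block is one or the other, and let $S$ be the set of large ones. Factoring these out of the columns gives
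$$D=d_S(1+\epsilon)\prod_{j\in S}\det\mathcal Q_j,\qquad|\epsilon|<\tfrac12.\tag{2.10}$$

### 2.4 Blow-up from solitons and radiation

**Lemma 3.** *If $\Omega(c)\ne0$, then for every $\varepsilon>0$ the function $D$ has zeros with $x$ real, $|x-ct|\le\varepsilon t$, and $t$ arbitrarily large.*

*Proof.* We may take $\varepsilon<\varepsilon_0/2$ as small as we please. Put $\ell(t)=\varepsilon t$ if $c\ne0$, and $\ell(t)=t^{1/4}$ if $c=0$.

Suppose that $D\ne0$ in the real region $|x-ct|\le\ell(t)$, $t\ge t_1$. Then $\arg D$ has total change zero around the boundary of the part $t_1\le t\le T$. We evaluate this change as $T\to\infty$, with $O$-constants independent of $\varepsilon$. The bottom contributes $o(T)$.

*The sides.* By (2.4) and (a), the blocks with $j\ge1$ are small on the right side and large on the left.

For $c<0$, the point $k_0=k_*+O(\varepsilon)$ is real and constant on each side, and $k_0>k_*$ on the left. By admissibility, $\operatorname{Re}\mu(k_0)\ne-\frac12$ on both sides. By (2.8), $q$ is large exactly when $\operatorname{Re}\mu(k_0)<-\frac12$, that is, when $w(k_*)<0$ and $\operatorname{Im}w(k_0)>0$. In that case $\arg q=-16k_0^3t+o(t)$. Otherwise $q$ is small.

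Now apply (2.10). The change of $\arg D$ up the left side, minus its change up the right side, is
$$16\,\Omega(c)\,T+O(\varepsilon T)+o(T).\tag{2.11}$$

*The top.* Put $t=T$ and
$$\mathcal A(x)=\max\Big(1,\prod_{j\ge1\text{ active}}|\det\mathcal Q_j|\Big).$$
We have $|D|\le T^C\mathcal A$ in $\mathcal U$. For $\operatorname{Re}x\ge cT$ this holds because $\|\mathcal Q\|\le T^C$. For $\operatorname{Re}x\le cT$ it follows by factoring out the blocks with $j\ge1$, whose inverses are bounded by $T^C$.

Fix $K\ge1$ so large that those blocks are all small, or all large, whenever $|\operatorname{Re}x-cT|\ge2K\log T$. Divide the top into $O(\ell(T)/\log T)$ segments $J$ of length at most $\log T$, with midpoints $x_J$. On the rectangle
$$|\operatorname{Re}x-x_J|<4K\log T,\qquad|\operatorname{Im}x|<\eta\log T,$$
the function $\mathcal A$ varies by at most a factor $T^C$.

One of the two points $x'=x_J\pm2K\log T$ satisfies $|x'-cT|\ge2K\log T$. If $c<0$ and $w(k_*)<0$, then (2.8) gives
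$$|q(x'+iy)|\asymp|q(x')|\,e^{-2k_0(x')y}.$$
So one of the choices $y=\pm\frac\eta2\log T$ makes $q$ small or large. In the other cases $q$ is small or absent.

At this point $x'+iy$, formula (2.10) gives $|D|\ge C^{-1}\mathcal A$. The supremum of $|D|$ on the rectangle is therefore at most $T^C|D(x'+iy)|$. By Appendix B, $\arg D$ changes by $O(\log T)$ along $J$. The whole top thus contributes $O(\ell(T))$.

Comparing with (2.11) and dividing by $T$ gives $|\Omega(c)|\le C\varepsilon$. This is false for small $\varepsilon$. ∎

The results of this section combine as follows.

**Theorem 1.** *Let $u_0\in\mathcal E$. If $\Omega(c)\ne0$ for some admissible speed $c$, then the solution of (1.1) blows up in both time directions: $T_+<\infty$ and $T_-<\infty$.*

*Proof.* If $T_+=\infty$, Lemmas 1 and 2 show that $D$ has no zeros in $\mathcal U$ with $x$ real. This contradicts Lemma 3.

For $T_-$, apply this to the solution $u(-x,-t)$. The reflection preserves $a$, replaces $\beta_j$ by $1/\beta_j$, and replaces $r$ by $-\tilde r\tilde a/a$. Since $\tilde a/a\to\pm1$ at $k=0$, it preserves admissibility as well as $\Omega$. ∎

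## 3 Non-singular solutions

### 3.1 The blow-up set

In Sections 3.1 and 3.2 we assume
$$ka(k)\ne0\ \text{ for all }k\in\mathbb R,\qquad w_0:=\lim_{k\to0}k^2w(k)\notin(-\infty,0].\tag{3.1}$$
Then $r$ is a Schwartz function, $r(0)=-1$, and $w(k)<0$ for only finitely many $k$.

Let $H$ act on $L^2(0,\infty)$ with kernel $F(2x+s+s',t)$, where
$$F(y,t)=\frac1{2\pi}\int_{\mathbb R} re^{iky+8ik^3t}dk-i\sum_j\operatorname*{Res}_{k=k_j}\frac{\beta_j}{a}e^{iky+8ik^3t}.$$
Put $\tau=\det(I+H)$. The function $2(\log\tau)_{xx}$ solves (1.1) wherever $\tau\ne0$ [20]. It agrees with $u$ on $(-T_-,T_+)$ by the Marchenko equation, which is the Fourier transform of (2.2)–(2.3); see [9].

This function continues $u$ past blow-up. As in [7], we call $Z=\{(x,t)\in\mathbb R^2:\tau=0\}$ the *blow-up set*.

Identify $L^2(0,\infty)$ with the Hardy space $H^2$ of the upper half-plane. Elements of $\ker(I+H)$ are smooth and rapidly decreasing in $s$. They correspond to pairs $(M_1,M_2)=O(1/k)$ in the upper half-plane, with $M_2$ analytic and $M_1$ analytic away from the $k_j$, such that
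$$M_1=\tilde M_2+re^\theta M_2\ \text{ on }\mathbb R,\qquad M_1-\beta_je^\theta M_2/a\ \text{ is analytic at }k_j.\tag{3.2}$$

These are the relations obeyed by $(e^{\theta/2}\psi_-/a,\ e^{-\theta/2}\psi_+)$. The substitutions of Section 2.2 therefore map such pairs bijectively to the $O(1/k)$ solutions of (R).

Only the poles of $a$ and $b$ at $k=0$ need checking. In one direction they are cancelled because $r(0)=-1$ forces $M_1(0)=0$. In the other, $a-\tilde b$ is regular at $0$ and symmetry makes the two components equal there. Hence, for real points of $\mathcal U$,
$$(x,t)\in Z\iff D(x,t)=0.\tag{3.3}$$

By (2.2), the pair $(M_2/a,\ aM_1)$ solves (3.2) with $re^\theta$ replaced by $-\tilde be^{-\theta}/a$, and $\beta_je^\theta$ replaced by $e^{-\theta}/\beta_j$. So the blow-up set of the reflected data $u_0(-x)$ is $-Z$.

### 3.2 Regions without blow-up

Let $t\ge0$, and take $C$ large. If $x\ge C(1+t)$, integration by parts and (2.4) give $\|H\|<1$.

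If $x\le-C(1+t)$, use the reflected form of (3.2). Split $\tilde b/a$ into a part with supremum below $\frac12$ and a smooth compactly supported part. The first gives an operator of norm below $\frac12$. The second has nonstationary phase and gives an operator of small norm, as do the pole terms. By reflection we conclude that
$$Z\subset\{|x|\le C(1+|t|)\}.\tag{3.4}$$

Section 2 covers a cone around each nonzero speed. The cone around speed zero needs a different argument.

**Lemma 4.** *If no $c_j$ is zero, there is $\varepsilon>0$ such that $Z$ has no points with $|x|\le\varepsilon t$ and $t$ large.*

*Proof.* Take $B$ as for $c=0$, and put $R=rB^2$. Let $H_R$ be the Hankel operator with symbol $Re^\theta$, that is, $H$ with $r$ replaced by $R$ and no pole terms.

*Removing the poles.* Given a solution of (3.2), put $U=BM_1$ and $Y=M_2/B$. Then $U=\tilde Y+Re^\theta Y$ on $\mathbb R$.

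At each $k_j$, one of $U,Y$ is analytic. By (2.4), the principal part of the other is exponentially small relative to the Taylor coefficients of the first. Let $y\in H^2$ be $Y$ minus its principal parts. Since $\|U\|_2\le C\|Y\|_2$, all the principal parts have norm $O(e^{-t/C})\|y\|$. Projecting the relation on $\mathbb R$ onto the lower Hardy space gives
$$\|(I+H_R)y\|\le Ce^{-t/C}\|y\|.$$
It therefore suffices to prove, for all $y\in H^2$,
$$\|y\|\le Ct^2\|(I+H_R)y\|.\tag{3.5}$$

*A multiplier.* We have $R(0)=-1$ and $R\tilde R=1-k^2/w_0+O(k^4)$. By (3.1), there is $\vartheta\in(-\frac\pi2,\frac\pi2)$ with $\operatorname{Re}(e^{i\vartheta}/w_0)>0$. Put
$$g(k)=e^{i\vartheta}\Big(1+\frac{k\operatorname{Re}R'(0)}{1-iLk}\Big).$$
For large $L$, this is bounded and analytic in the upper half-plane, and $\operatorname{Re}g$ has a positive lower bound on $\mathbb R$. On $\mathbb R$,
$$\begin{aligned}4\operatorname{Re}g\operatorname{Re}\tilde g-\big|gR+\overline{\tilde g\tilde R}\big|^2={}&2|g\tilde g|(1-|R\tilde R|)+2\operatorname{Re}\big(g\tilde g(1-R\tilde R)\big)\\&-(|gR|-|\tilde g\tilde R|)^2-2\big(|g\tilde g|-\operatorname{Re}(g\bar{\tilde g})\big).\end{aligned}$$
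Both $|gR|$ and $\arg g$ have zero derivative at $0$, so the second line is $O(k^6)$. The whole expression is therefore
$$4k^2\cos\vartheta\,\operatorname{Re}(e^{i\vartheta}/w_0)+O(k^4).$$

Choose a smooth even cutoff $0\le\chi\le1$, equal to 1 near $0$ and supported where this expression is at least $k^2/C$.

*The lower bound.* Put $f=(I+H_{\chi R})y$. Pairing with $g(k)\overline{y(-k)}\in H^2$ gives
$$\int g\tilde f\,\bar{\tilde y}\,dk=\int g\big(|\tilde y|^2+\chi Re^\theta y\,\bar{\tilde y}\big)dk.$$
Take real parts and combine $k$ with $-k$. The integrand becomes a Hermitian form in $(y,\tilde y)$. Its trace is positive and bounded, and its determinant is at least $\min(k^2,1)/C$. Hence
$$\int\min(k^2,1)|y|^2dk\le C\|f\|\,\|y\|.$$

The kernel of $H_{\chi R}$ is $O((s+s')^{-2})$ for $s+s'\ge t$, by nonstationary phase. So $H_{\chi R}y$ has norm at most $C\sqrt t\,\|y\|$ in $L^1(0,\infty)$, and its Fourier transform obeys the same bound pointwise. Using $y=f-H_{\chi R}y$ on $|k|<\nu$, we get
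$$\|y\|^2\le2\|f\|^2+C\nu t\|y\|^2+C\nu^{-2}\|f\|\,\|y\|.$$
The choice $\nu=1/(2Ct)$ gives $\|y\|\le C't^2\|f\|$.

Finally, for small $\varepsilon$ the phase is nonstationary on the support of $1-\chi$. Thus $\|H_{(1-\chi)R}\|=O(t^{-3})$, and (3.5) follows. ∎

Let $S_\pm$ be the set of limits of $x/t$ along sequences in $Z$ with $t\to\pm\infty$. Call $u_0$ *non-degenerate* if (3.1) and the following conditions hold.

1. All $n_j=1$, and $w$ meets the negative axis only transversally.
2. The speeds $c_j$ and the speeds $-12k^2$ with $k>0$, $w(k)<0$, are pairwise distinct.
3. For each real $\kappa_j$, neither of the numbers $\gamma_j^\pm=\beta_j(k_j)^{\pm1}B(k_j)^2/(ia'(k_j))$ is real and negative. Here $B$ is formed with $c=c_j$.

**Theorem 2.** *Let $u_0\in\mathcal E$ satisfy (3.1). Then*
$$\{c:\Omega(c)\ne0\}\subset S_\pm\subset\{c_j\}\cup\{-12k^2:k>0,\ w(k)<0\}.\tag{3.6}$$
*If $u_0$ is non-degenerate, then*
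$$S_+=S_-=\{c_j:\kappa_j\notin\mathbb R\}\cup\{-12k^2:k>0,\ w(k)<0\}.\tag{3.7}$$
*In that case the solution is non-singular outside a bounded subset of the $(x,t)$-plane if and only if all eigenvalues are real and $w(k)$ is never negative for $k>0$.*

*Proof.* By reflection it is enough to treat $S_+$. The first inclusion in (3.6) follows from Lemma 3 and (3.3).

Suppose $c$ is not in the right-hand set of (3.6). If $c\ne0$, the only possible block is $q$, and it is small. So $D\ne0$ in a cone around $x=ct$ for large $t$. If $c=0$, use Lemma 4. This proves (3.6).

For non-degenerate data, $\Omega\ne0$ at every speed listed in (3.7). It remains to exclude $c=c_j>0$ with $\kappa_j$ real. There
$$D=1+(1+\epsilon)\frac{\gamma_j^+}{2\kappa_j}e^{\theta(k_j)},$$
where $\theta(k_j)$ is real and $\epsilon$ is as small as we wish. Condition 3 gives $D\ne0$.

Finally, (3.4) shows that $Z$ is bounded exactly when $S_+$ and $S_-$ are empty. ∎

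### 3.3 Examples

**Two-soliton and double-pole solutions.** Take Hirota's $N$-soliton with distinct wave numbers $2\kappa_j$, where $\operatorname{Re}\kappa_j>0$, and arbitrary complex phases. At any instant when its tau function has no real zero, it belongs to $\mathcal E$. The explicit Jost solutions then give
$$b=0,\qquad a=\prod_j\frac{k-i\kappa_j}{k+i\kappa_j}.$$
The double-pole limit has a double zero of $a$.

Here $w=1$ and every speed is admissible. Theorem 1 can be applied at every regular instant. So if $\Omega\not\equiv0$, the singular times are unbounded both above and below.

For $N=2$, suppose that $c_1=c_2=c$. With $s=\operatorname{Im}\kappa$ we have $|\kappa|^2\operatorname{Im}\kappa=s(c/4+4s^2)$. This function is odd and has the sign of $s$. It is strictly increasing on each interval where $(\operatorname{Re}\kappa)^2=c/4+3s^2>0$. Hence $\Omega(c)=0$ only if $\kappa_2=\bar\kappa_1$. We conclude:

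- A 2-soliton has singularities at arbitrarily large positive and negative times unless its wave numbers are both real or are complex conjugates.
- The double-pole solution has such singularities unless its wave number is real.

These exceptions are necessary, as the non-singular solitons, breathers and limit solutions of [7] show.

**Blow-up without eigenvalues.** Choose $v\in C_c^\infty(\mathbb R)$ with
$$\int v=2,\qquad\int xv=0,\qquad\int x^2v=-i,$$
and let $u_0=\zeta v$ with $\zeta\in\mathbb C$ small. We have $a=1+P/(ik)$, where
$$P=\frac12\int u_0m\,dx,\qquad m(x)=1-\int_{-\infty}^x\frac{e^{2ik(x-y)}-1}{2ik}u_0(y)m(y)\,dy.$$
Iteration gives $P=\zeta+O(\zeta^2)$ and $P',P''=O(\zeta^2)$, uniformly for $\operatorname{Im}k\ge-1$. It also gives
$$P'(0)=-\frac i4\iint(x-y)^2u_0(x)u_0(y)\,dx\,dy+O(\zeta^3)=-\zeta^2+O(\zeta^3).$$
Thus $ka$ has exactly one zero $i\kappa$ in that half-plane, and $\kappa=\zeta+O(\zeta^2)$ is analytic in $\zeta$. For $|k|\le3|\zeta|$,
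$$w(k)=\frac{k^2+\kappa^2}{k^2}\big(1+2i\zeta^2+O(\zeta^3)\big).$$

Choose $\zeta$ so that $\kappa=i\nu-\nu^4$, with $\nu>0$ small. The zero then lies in the lower half-plane, so there are no eigenvalues and every speed is admissible.

The continuous argument of $w$ is $-\pi-2\nu^2+O(\nu^3)$ at $k=\nu/2$, and $O(\nu^2)$ at $k=2\nu$. So $w$ crosses the negative axis in between, and $\Omega\ne0$ at the corresponding speed. These arbitrarily small data blow up although the spectrum of their Lax operator is $[0,\infty)$.

## 4 Conclusions and discussions

The straight line of blow-up points found in [7] has a counterpart for general localized data. Each non-real eigenvalue and each crossing of the negative axis by $w$ produces such a ray, unless equal-speed contributions cancel. For non-degenerate data there are no others. Formula (2.11) gives the winding rate $8\Omega(c)/\pi$ per unit time. For one soliton, this agrees with the spacing of the blow-up points in [7].

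Some questions are not settled here. Theorem 2 does not decide whether a bounded blow-up set is empty. It also does not decide whether a group of equal-speed contributions with $\Omega(c)=0$ is singular. Non-admissible speeds, and data without exponential decay, would need other local models.

## Appendix A. The local model at $k_*$

The curves $\pm\mathcal C$ cut a small disc around $k_*$ into sectors I (right), II (top), III (left) and IV (bottom). In III, replace $\Psi$ by $\Psi\operatorname{diag}(1/a,a)$ and $\Delta$ by $a\Delta$. This leaves $M$ unchanged.

Each piece of $\Psi$ is analytic in the whole disc, and (2.2) gives
$$\Psi_{\rm II}=\Psi_{\rm I}\begin{pmatrix}1&0\\r&1\end{pmatrix},\quad\Psi_{\rm III}=\Psi_{\rm II}\begin{pmatrix}1&a\tilde b\\0&1\end{pmatrix},\quad\Psi_{\rm IV}=\Psi_{\rm I}\begin{pmatrix}1&\tilde r\\0&1\end{pmatrix}.\tag{A.1}$$
By (2.6), $\Delta=(k-k_*)^{\mu(k)}d(k)$ for $-\frac{3\pi}4<\arg(k-k_*)<\frac{5\pi}4$, with $d$ analytic and nonzero. Shrink the disc so that $-1<\operatorname{Re}\mu<\frac12$ on its closure. Put
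$$z=4e^{-i\pi/4}(k-k_0)\sqrt{t(k+2k_0)},$$
so that $\theta=\theta_0-z^2/2$ with $\theta_0=-16ik_0^3t$.

In terms of the parabolic cylinder function $D_\nu$, set
$$\mathsf F_\nu^\pm=e^{\mp i\pi\nu/2}D_{-\nu}(\mp iz),\qquad\mathsf G_\nu^\pm=e^{\pm i\pi\nu}D_\nu(-z).$$
The connection formulas [21, §12.2] read
$$\mathsf F_\nu^+-\mathsf F_\nu^-=-\frac{i\sqrt{2\pi}}{\Gamma(\nu)}D_{\nu-1}(z),\qquad\mathsf G_\nu^\pm-D_\nu(z)=\frac{\sqrt{2\pi}\,e^{\pm i\pi\nu}}{\Gamma(-\nu)}\mathsf F_{\nu+1}^\pm.$$
Define
$$Y=\begin{pmatrix}\mathsf F_\mu&\alpha\mathsf G_{\mu-1}\\\alpha'\mathsf F_{\mu+1}&\mathsf G_\mu\end{pmatrix},\qquad\alpha=-\frac{\tilde r\,\Gamma(1-\mu)e^{i\pi\mu}}{\sqrt{2\pi}},\quad\alpha'=\frac{ir\,\Gamma(1+\mu)}{\sqrt{2\pi}}.$$
In sectors I, II, III, IV, take $(\mathsf F,\mathsf G)$ to be $(\mathsf F^-,D)$, $(\mathsf F^+,D)$, $(\mathsf F^+,\mathsf G^+)$, $(\mathsf F^-,\mathsf G^-)$, respectively.

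Since $r\tilde r=1-e^{-2\pi i\mu}$ and $a\tilde b=e^{2\pi i\mu}\tilde r$, the connection formulas show that $Y$ satisfies (A.1).

The expansion $D_\nu(z)=z^\nu e^{-z^2/4}(1+O(z^{-2}))$ holds in closed subsectors of $|\arg z|<3\pi/4$, uniformly for bounded $\nu$ [21, §12.9]. Hence, on the boundary circle,
$$Y\,(z^\mu e^{-z^2/4})^{\sigma_3}=\begin{pmatrix}1+O(z^{-2})&O(z^{-1})\\\alpha'/z+O(z^{-3})&1+O(z^{-2})\end{pmatrix}.$$
Also $\det Y=1$, by Liouville's theorem in $z$ for fixed parameters.

The function $\phi=e^{\theta_0/2}d\,((k-k_0)/z)^{\mu}$ is analytic and nonzero in the disc. Put
$$P_*=\phi^{-\sigma_3}Y(e^{\theta/2}\Delta)^{\sigma_3},\qquad p_0=\frac{\phi^2\alpha'}{z},\qquad\Lambda=\begin{pmatrix}1&0\\p_0&1\end{pmatrix}.$$
By (A.1), $MP_*^{-1}=\Psi Y^{-1}\phi^{\sigma_3}$ is analytic in the disc. The substitution used in Section 2.2 is $M\mapsto MP_*^{-1}\Lambda$. It has the stated pole condition, and its jump on the circle is
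$$\Lambda^{-1}P_*=\begin{pmatrix}1+O(t^{-1})&O(|\phi|^{-2}t^{-1/2})\\O(|\phi|^2t^{-3/2})&1+O(t^{-1})\end{pmatrix}\Big(\frac{k-k_*}{k-k_0}\Big)^{\mu\sigma_3}.$$
In $\mathcal U$ we have $|\phi|^2\asymp|e^{\theta_0}|t^{-\operatorname{Re}\mu}$ and $|e^{\theta_0}|^{\pm1}\le t^{C\eta}$. For small $\eta$, the jump is therefore $I+O(\varepsilon_0)+o(1)$.

The residue of $p_0$ is
$$q=e^{\theta_0}d(k_0)^2\alpha'(k_0)\Big(\frac{e^{i\pi/4}}{4\sqrt{3k_0t}}\Big)^{2\mu(k_0)+1},$$
which is (2.8). If $w(k_*)<0$, then $r\tilde r=1-1/w\ne0$ at $k_*$, so $\alpha'(k_*)\ne0$. Otherwise $\operatorname{Re}\mu(k_*)>-\frac12$, and $q=o(1)$ for small $\varepsilon_0,\eta$.

## Appendix B. Variation of the argument

We use a standard estimate of Jensen type.

*Let $\mathcal R$ be an open rectangle symmetric about the real axis, $J\subset\mathcal R$ a compact real segment, and $\mathcal K\subset\mathcal R$ a compact set. Suppose $f$ is analytic in $\mathcal R$, $|f|\le1$, $f\ne0$ on $J$, and $|f(z_0)|\ge e^{-L}$ for some $z_0\in\mathcal K$. Then the total variation of $\arg f$ on $J$ is at most $CL$. The constant $C$ depends only on the configuration, up to translation and dilation.*

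*Proof.* Map $\mathcal R$ conformally onto the unit disc so that $J$ remains real. Write $f=e^p\prod b_m$, where the $b_m$ are Blaschke factors with zeros $z_m$ and $\operatorname{Re}p\le0$. Harnack's inequality gives $|p'|\le CL$ on $J$.

The variation of $\arg b_m$ on $J$ is at most $2\pi$. It is also $O(1-|z_m|)$ when $z_m$ is near the unit circle. So in all cases it is at most $C(1-|z_m|)\le-C'\log|b_m(z_0)|$. These last terms sum to at most $C'L$. ∎
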